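# A Proof of the Cusp in the Full Counting Statistics of a Lattice Superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The full counting statistics of a superfluid has been predicted to have a cusp at counting angle $\alpha=\pi$, on the basis of an effective phonon theory and numerics. We prove this for an interacting lattice Hamiltonian, the quantum rotor (large-filling Bose–Hubbard) model, in every dimension $D\ge2$. The slope of $-\ln\langle e^{i\alpha\hat N_A}\rangle$ jumps by $[\sqrt{J/U}+O(1)]\,|\partial A|\ln L_A$. The cusp therefore exists for all sufficiently large $J/U$, and it is rounded over a window of order $1/(|\partial A|\ln L_A)$. The $|\partial A|\ln L_A$ law holds throughout the ordered phase, with a lower bound set by the condensate fraction. Whenever the model is gapped, the slope obeys an area law. We also construct a trivial gapped insulator with an area-law cusp, which shows that a cusp without the logarithm does not indicate superfluidity.

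***Introduction.–*** The number of particles in a region of a many-body system changes from one measurement to the next. Its distribution is encoded in the full counting statistics (FCS) [1],

$$\mathcal Z_A(\alpha)=\langle e^{i\alpha\hat N_A}\rangle=e^{-\mathcal F(\alpha)},\tag{1}$$

where $\hat N_A$ is the charge in a region $A$ of linear size $L_A$, measured from the background filling.

Field theory and quantum Monte Carlo indicate that $\mathcal F$ grows like $|\partial A|$ in an insulator and like $|\partial A|\ln L_A$ in a superfluid [2–4]. Ivanov and Abanov proposed classifying phases by singularities in $\alpha$ [5]. Wang, Zhou, Zhou and Zhang [6] argued that a superfluid has a cusp at $\alpha=\pi$, where two semiclassical vortex configurations exchange dominance, and proposed the jump in slope as an order parameter. Their argument assumes a quadratic phonon action and a single winding number along all of $\partial A$. They treat the Mott phase perturbatively and numerically. Duality methods give rigorous estimates of related loop observables [7], but bounds with unequal constants cannot decide whether a function has a cusp. We know of no earlier proof of the superfluid cusp for an interacting model in $D\ge2$.

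In this work we derive the cusp from a microscopic Hamiltonian, with no expansion and no assumption about vortices. We study the normalized jump

$$\bar\Delta=\lim_{\epsilon\to0}\lim_{L_A\to\infty}\frac{\mathcal F'(\pi-\epsilon)-\mathcal F'(-\pi+\epsilon)}{W},\qquad W\equiv|\partial A|\ln L_A .\tag{2}$$

All statements about $\bar\Delta$ hold for both the upper and the lower limit in $L_A$. The main step is to show that at $\alpha=\pi$ the system selects one sense of circulation, coherently over the boundary and over length scales. A convexity argument turns this selection into a cusp.

***Model.–*** We consider the unique ground state of

$$\hat H=\frac U2\sum_i\hat n_i^2-J\sum_{\langle ij\rangle}\cos(\theta_i-\theta_j),\qquad \hat n_i=-i\partial_{\theta_i},\tag{3}$$

on a periodic hypercubic lattice of even side $L$ in $D\ge2$ dimensions. This is the large-integer-filling limit of the Bose–Hubbard model [8]. Put $\beta=\sqrt{J/U}$. The condensate fraction

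$$n_0(\beta)=\liminf_{L\to\infty}\Big\langle\Big|L^{-D}\sum_ie^{i\theta_i}\Big|^2\Big\rangle$$

is nondecreasing [9] and positive for large $\beta$ [10,11]. The ordered phase is $\beta>\beta_c=\inf\{\beta:n_0>0\}$.

Fix a bounded region with smooth connected boundary and dilate it by $L_A$. Let $A$ be the set of sites inside it, and $|\partial A|$ the Euclidean area of its boundary. The size $L$ may be anything above a fixed multiple of $L_A$. Constants $c,C>0$ depend only on $D$ and the shape. The notation $o(\cdot)$ refers to $L_A\to\infty$ at fixed $\beta$. We prove three statements.

**(i) Cusp.** For every $\beta>0$, all large $L_A$ and all $0\le\alpha<\pi$,

$$-CW-\frac{\ln4}{\pi-\alpha}\ \le\ \mathcal F'(\alpha)-\frac{\beta\alpha}{2\pi}W\ \le\ o(W).\tag{4}$$

Since $\mathcal F$ is even, $\beta-2C\le\bar\Delta\le\beta$. In particular $\bar\Delta>0$ for every $\beta>2C$.

**(ii) Ordered phase.** For every $\beta>\beta_c$ and $|\alpha|\le\pi$,

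$$n_0(\beta^-)\frac{\beta\alpha^2}{4\pi}-o(1)\ \le\ \frac{\mathcal F(\alpha)}W\ \le\ \frac{\beta\alpha^2}{4\pi}+o(1).\tag{5}$$

**(iii) Gapped phase.** If $\hat H$ has gap $E_g$ and $n_\partial$ bonds leave $A$, then

$$|\mathcal F'(\alpha)|\le\frac{\pi Jn_\partial}{2E_g}\quad\text{for all }\alpha.\tag{6}$$

Thus $\bar\Delta=0$ whenever the gap stays open.

We use the Trotter representation in $d=D+1$ dimensions, with time in units of $(UJ)^{-1/2}$, time step $\eta$, and an even number of time slices. For a gauge field $b$ on the bonds, let

$$Z[b]=\int\prod_xd\theta_x\,\exp\sum_e\beta_e\cos(\nabla_e\theta-b_e).\tag{7}$$

Here $\beta_e=\beta\eta$ on spatial bonds and $\beta_e=\beta/\eta$ on temporal bonds. The operator $e^{i\alpha\hat N_A}$ twists by $\alpha$ the temporal bonds crossing the cut $A\times\{t=0\}$. Then $\mathcal Z_A$ is the ratio of the twisted and untwisted partition functions, as $\eta\to0$ and the time period tends to infinity. Our estimates are uniform in these limits, so we keep the symbol $\mathcal F$ before taking them.

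It is convenient to spread out the twist. Let $\rho$ be the signed distance to $\partial A$, negative inside. Away from $\partial A$, extend it to a nonvanishing function that is smooth on the scale $L_A$. Write $\rho+it=re^{i\varphi}$ with $|\varphi|<\pi$, so that $\varphi$ jumps by $2\pi$ across the cut. At sites with $|\rho|<1$, replace $\rho$ by $-1$ in $A$ and by $+1$ outside.

A gauge transformation by $\alpha\varphi/2\pi$, smoothly cut off at distances of order $L_A$ from the cut, turns the twist into $\alpha a$, up to an irrelevant sign. The field $a$ is the bond integral of $\nabla\varphi/2\pi$ for $C\le r\le 2cL_A$, up to the modification at $|\rho|<1$. We switch that modification off smoothly for $1\le|t|\le2$, so that it affects only the core $r\le C$. The core and the region $r\ge 2cL_A$ contribute $O(\beta|\partial A|)$ to the energy of $a$. Hence

$$\tfrac12\sum_e\beta_ea_e^2\ \le\ \kappa\equiv\frac{\beta}{4\pi}\big(W+C|\partial A|\big).\tag{8}$$

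We write $\langle\cdot\rangle_\alpha$ for the probability measure defined by $Z[\alpha a]$.

Let $Z[\alpha a;\Omega]$ be the integral (7) restricted to a set $\Omega$ of configurations. Each function $\cos(\nabla_e\theta-\alpha a_e)+\alpha^2a_e^2/2$ is convex in $\alpha$. By Hölder's inequality, **$\ln Z[\alpha a;\Omega]+\kappa\alpha^2$ is convex for every fixed $\Omega$**. In particular, $G(\alpha)=\kappa\alpha^2-\mathcal F(\alpha)$ is convex and even, with $G(0)=0$. Therefore

$$\mathcal F(\alpha)\le\kappa\alpha^2,\qquad \mathcal F'(\alpha)\le2\kappa\alpha\quad(\alpha\ge0).\tag{9}$$

These are the upper bounds in (4) and (5).

***Superfluid phase.–*** We first bound the gradient and the modulus of a coarse-grained order parameter in the twisted ensemble. Let $S_x=e^{i\theta_x}$. For a bond $e=(x,x')$ of length $|e|\in\{1,\eta\}$, put

$$X_e=\frac{e^{-i\alpha a_e}S_{x'}-S_x}{|e|},\qquad \|X\|^2=\eta\sum_e|X_e|^2 .$$

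The action is $\beta\|X\|^2/2$ up to a constant. For every complex bond field $h$,

$$\big\langle e^{\mathrm{Re}(h,X)}\big\rangle_\alpha\le e^{\mathcal F(\alpha)+\|h\|^2/2\beta}.\tag{10}$$

This combines Gaussian domination [10] with the diamagnetic inequality [12], and the usual reflection argument [13] proves it. Assign a Euclidean motion $g_e$ of the complex plane to each bond, and set

$$Y(g)=\int\prod_xd\theta_x\prod_ee^{-\beta_e|S_x-g_eS_{x'}|^2/2}.$$

Bisect the torus by a pair of planes through bond midpoints. The Gaussian kernel is positive definite and invariant under Euclidean motions. Cauchy–Schwarz therefore gives $Y(g)^2\le Y(g^+)Y(g^-)$, where $g^\pm$ consists of one half of $g$, its mirror image, and the identity on the cut bonds.

The maximum of $Y$ is attained, since $Y\to0$ when a translation diverges. Choose a maximizer with the fewest nonidentity bonds. If it had any, cutting through one would give a maximizer with fewer. Thus $Y(g)\le Y(\mathrm{id})$. Taking $g_eS=e^{-i\alpha a_e}S-|e|h_e/\beta$ gives (10). The case $h=0$ shows that $\mathcal F\ge0$.

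Let $T$ be a linear map with $\|T\|\le1$, and let $0<s<1$. Put $h=\sqrt{s\beta}\,T^\dagger\zeta$ in (10) and average over a standard Gaussian vector $\zeta$. This gives

$$\big\langle e^{s\beta\|TX\|^2/2}\big\rangle_\alpha\le\frac{e^{\mathcal F(\alpha)}}{\det(1-sT^\dagger T)}\le\exp\Big[\mathcal F(\alpha)+\frac{\mathrm{Tr}\,T^\dagger T}{1-s}\Big].\tag{11}$$

We work in the tube $\ln L_A\le r\le cL_A$ around $\partial A$. At a point $z$ of the tube, average over the length $\ell=r^{3/4}$:

$$v(z)=\eta\sum_xK_z(x)S_x,\qquad K_z(x)=\ell^{-d}K\big((x-z)/\ell\big).\tag{12}$$

Here $K\ge0$ is a fixed smooth bump supported in the unit ball. We normalize its integral to $1-o(1)$ so that $|v|\le1$. The definition of $v$ does not involve $\alpha$.

To estimate its gradient, note that

$$\partial_{z_\mu}K_z=-\mathrm{div}_x\,k_z^\mu,\qquad k^\mu_z=K_z\,[\,\hat e_\mu+(x-z)\,\partial_\mu\ln\ell\,].$$

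The second term in the bracket is $O(r^{-1/4})$. Replacing the divergence by its lattice version changes $\partial_\mu v$ by $O(\ell^{-2})$. Now sum by parts and use

$$(S_{x'}-S_x)/|e|=X_e+i\alpha a_eS_{x'}/|e|+O(r^{-2}).$$

For $|\alpha|\le2\pi$ we obtain

$$\nabla_\alpha v\equiv\Big(\nabla-\frac{i\alpha}{2\pi}\nabla\varphi\Big)v=TX+O(r^{-5/4}),\qquad (TX)_\mu(z)=\eta\sum_ek_z^\mu(e)X_e,$$

where $k^\mu_z(e)$ is the component along $e$ at its midpoint.

Both $\eta\sum_xK_z(x)$ and $\int K_z(x)\,dz$ are at most $1+o(1)$. The Schur test then gives $\|T\|\le1+o(1)$ as a map into $L^2$ of the tube. Since $3d/4>2$, we also have $\mathrm{Tr}\,T^\dagger T\le C\int\ell^{-d}dz\le C|\partial A|$. The squared norm of the $O(r^{-5/4})$ error is at most $C|\partial A|$. Taking $1-s=(\ln L_A)^{-1/2}$ in (11) yields

$$\Big\langle\exp\Big[(1-o(1))\frac\beta2\int|\nabla_\alpha v|^2dz\Big]\Big\rangle_\alpha\le e^{\mathcal F(\alpha)+o(W)}.\tag{13}$$

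Use coordinates $\sigma\in\partial A$, $y=\ln r$ and $\varphi$ in the tube, and expand $v=\sum_kv_k(\sigma,y)e^{ik\varphi}$. Define the average

$$[\![f]\!]=\frac1W\int d\sigma\,dy\,\frac{d\varphi}{2\pi}\,f,\qquad [\![1]\!]=1-o(1).$$

Curvature changes the metric by a factor $1+O(r/L_A)$, so

$$\frac\beta2\int|\nabla_\alpha v|^2dz\ge\pi\beta W\Big[\!\!\Big[\Big(1-\frac{Cr}{L_A}\Big)\Big(|\partial_yv|^2+r^2|\nabla_\sigma v|^2+\sum_k\big(k-\tfrac\alpha{2\pi}\big)^2|v_k|^2\Big)\Big]\!\!\Big].\tag{14}$$

We take the tube thin enough that $Cr/L_A\le1/2$. Note also that $[\![r/L_A]\!]=o(1)$.

Next we control $|v|$. Tile space by blocks of fixed side $R$. Let $S^R=P_RS$ be the equal-time block average, and put $Q_R(z)=\eta\sum_xK_z(x)|S^R_x|^2$. In particular $Q_1=1-o(1)$. We claim that for $|\alpha|\le\pi$ and large $L_A$,

$$\Big\langle\int\ell^{-2}\Big(Q_R-|v|^2-\frac C{R\beta}\Big)_+dz\Big\rangle_\alpha\le CW.\tag{15}$$

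Cover the tube by cubes $B$ made of whole blocks, with bounded overlap and sides $\ell_B$ comparable to $\ell$, such that each $K_z$ is supported in one of them. There are $O(|\partial A|)$ cubes. Up to $o(1)$, the difference $Q_R-|v|^2$ is the variance of $S^R$ under the weight $K_z$. It is therefore at most $C$ times the variance of $S^R$ over $B$, plus $o(1)$.

Let $\Delta_B$ be the Neumann lattice Laplacian of $B$, inverted on functions of zero mean. Since $\nabla S=X+O(1/r)$ and $\ell/r=o(1)$,

$$Q_R-|v|^2\le C\|T_BX\|^2+o(1),\qquad T_B=|B|^{-1/2}P_R(-\Delta_B)^{-1}\nabla^\dagger .$$

The eigenfunctions of $-\Delta_B$ are cosines, with eigenvalues at least $c(\mathbf k^2+\omega^2)$. Block averaging multiplies their norm by at most $C/(1+R|\mathbf k|)$. Summing over $\omega$ gives, uniformly in $\eta$,

$$\|T_B\|^2\le C\ell_B^{2-d},\qquad \mathrm{Tr}\,T_B^\dagger T_B\le C\int_{[0,\pi]^D}\frac{d^Dk}{|\mathbf k|(1+R|\mathbf k|)^2}+o(1)\le\frac CR .$$

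The last step uses $D\ge2$.

For any family $\mathcal B$ of cubes, apply (11) with $s=1/2$ to the direct sum of the maps $c\,\ell_B^{(d-2)/2}T_B$:

$$\Big\langle\exp\Big[c\beta\sum_{B\in\mathcal B}\ell_B^{d-2}\Big(\|T_BX\|^2-\frac C{R\beta}\Big)\Big]\Big\rangle_\alpha\le e^{\mathcal F(\alpha)}.$$

Sum over all $2^{O(|\partial A|)}$ families. For each configuration, keep only the family of cubes whose terms are positive. Jensen's inequality and (9) then give (15).

In the tube, $r^{-2}\le\ell^{-2}(\ln L_A)^{-1/2}$. Hence (15) implies

$$\big\langle[\![\,|v|^2]\!]\big\rangle_\alpha\ge\big\langle[\![Q_R]\!]\big\rangle_\alpha-\frac C{R\beta}-o(1).\tag{16}$$

For $|\alpha|\le\pi$ we have $(k-\alpha/2\pi)^2\ge(\alpha/2\pi)^2$, as in the Aharonov–Bohm Hardy inequality [14]. Combining this with (13), (14), (16) and Jensen's inequality gives

$$\frac{\mathcal F(\alpha)}W\ge\frac{\beta\alpha^2}{4\pi}\Big(\big\langle[\![Q_R]\!]\big\rangle_\alpha-\frac C{R\beta}\Big)-o(1).\tag{17}$$

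With $R=1$, this proves the logarithmic law at large $\beta$.

***Down to the transition.–*** To prove (ii), we show that the twist does not destroy local order. We use Ginibre's duplication [9], in the manner of Refs. [15,16]. Writing two replicas as $u\pm w$ gives

$$Z[b+b']\,Z[b-b']=\int du\,dw\,\exp\sum_e2\beta_e\cos(\nabla_eu-b_e)\cos(\nabla_ew-b'_e).\tag{18}$$

Insert real functions $f(u)f'(w)$ and expand the exponential. All coefficients are nonnegative, so the result is an inner product between two vectors labelled by $(f,b)$ and $(f',b')$.

Take $b=b'$ equal to half the twist, in the original gauge where spatial bonds are untwisted. The choice $f=f'=\sin(\nabla_e\,\cdot-b_e)$ gives

$$\delta_e\equiv\langle\cos\nabla_e\theta\rangle_0-\langle\cos(\nabla_e\theta-2b_e)\rangle_\alpha\ge0,\qquad \beta\,\partial_\beta\mathcal F=\sum_e\beta_e\delta_e .$$

For an integer vector $p$, write $\mathcal C_\alpha(p)=\langle\cos p\cdot\theta\rangle_\alpha$ and $\delta(p)=\mathcal C_0(p)-\mathcal C_\alpha(p)$. Cauchy–Schwarz for $f=\sin[(p+q)\cdot u]$ and $f'=\sin[(p-q)\cdot w]$ gives

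$$\big[\mathcal C_0(p)\,\mathcal C_\alpha(q)-\mathcal C_\alpha(p)\,\mathcal C_0(q)\big]^2\le\delta(p+q)\,\delta(p-q)\le2\,\delta(p-q).\tag{19}$$

Fix $\beta'<\beta$. The function $\mathcal F$ is nonnegative, nondecreasing in $\beta$ and $O(W)$. Hence some $\beta''\in[\beta',\beta]$ has $\sum_e\beta_e\delta_e=O(W)$. We work at $\beta''$.

For two sites of one block at equal times, Ginibre monotonicity bounds $\mathcal C_0$ below by its value in an isolated block at $\beta'$. That value has a positive limit, by the Perron–Frobenius theorem in the number basis. Apply (19) to two-point functions, moving one endpoint a bond at a time. The ratio $\mathcal C_\alpha/\mathcal C_0$ starts at $1$ and changes by $O(\sqrt{\delta_e})$ in each step. Returning to the smooth gauge, we find

$$\langle|S^R|^2\rangle_\alpha\ge\langle|S^R|^2\rangle_0-C_{R,\beta'}\sum_{e\in\text{block}}\sqrt{\delta_e}-O(R/r).$$

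The errors vanish on averaging over the tube, because

$$\eta\sum_er^{-2}\sqrt{\delta_e}\le\Big(\eta\sum_er^{-4}\Big)^{1/2}\Big(\eta\sum_e\delta_e\Big)^{1/2}=O\big(\sqrt{|\partial A|W}\big)=o(W).$$

The global mean of $S$ is the average of all translates of a block mean. Convexity and monotonicity therefore give $\langle|S^R|^2\rangle_0\ge n_0(\beta')-o(1)$. Insert this in (17) at $\beta''$ and use the monotonicity of $\mathcal F$. Letting $L_A\to\infty$, then $R\to\infty$, then $\beta'\uparrow\beta$ proves (ii).

***Vortex configurations.–*** We now set $\alpha=\pi$ and take $\beta$ larger than a suitable constant. The modes $k=0$ and $k=1$ are degenerate and carry opposite currents. If the system could switch freely between them along $\partial A$ or between length scales, the cusp could be washed out. We show that one mode dominates nearly everywhere.

Since $(k-\frac12)^2=\frac14+k(k-1)$, Eqs. (9), (13), (14) and (16) with $R=1$ give

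$$\Big\langle\Big[\!\!\Big[\,|\partial_yv|^2+r^2|\nabla_\sigma v|^2+\sum_kk(k-1)|v_k|^2+1-|v|^2\Big]\!\!\Big]\Big\rangle_\pi\le\frac C\beta .\tag{20}$$

The following deterministic lemma is a version of the logarithmic lower bound on the energy of a vortex [17].

**Lemma.** Let $V(y,\varphi)=\sum_kV_k(y)e^{ik\varphi}$ be Lipschitz on $I\times S^1$, where $I$ is an interval with $|I|\ge1$, and let $|V|\le1$. Put

$$\mathcal E=\int_I dy\Big[\sum_k\big(|V_k'|^2+k(k-1)|V_k|^2\big)+1-\sum_k|V_k|^2\Big].$$

There are absolute constants $c_1,C_1$ with the following property. Suppose that $\{|V|<0.9\}$ has area at most $c_14^{-m}$ for some integer $m\ge C_1(\mathcal E+\ln|I|+1)$. Then

$$\min_{k\in\{0,1\}}\int_I\big(1-|V_k|^2\big)\,dy\le C(\mathcal E+1).\tag{21}$$

*Proof.* Extend $V$ periodically in $y$ by reflection, and let $\omega$ be the frequency dual to $y$. Fix a smooth even $\psi$ with $0\le\psi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $V^{(j)}$ be $V$ filtered by $\psi(2^{-j}\omega)\psi(2^{-j}k)$. Then $|V^{(j)}|\le C$ and $|\nabla V^{(j)}|\le C2^j$.

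The filter changes a mode only if $\max(|\omega|,|k|)>2^j$. The sum of $4^j$ over such $j\ge1$ is at most $C[\omega^2+k(k-1)]$. By Parseval's identity,

$$\sum_{j\ge1}4^j\|V-V^{(j)}\|_2^2\le C\mathcal E .\tag{22}$$

So some $j\in(m/2,m]$ has $4^j\|V-V^{(j)}\|_2^2\le C/C_1$. Call this filtered field $\tilde V$.

The field $\tilde V$ has no zeros. Near a zero we would have $|\tilde V|<1/2$ on an area $c4^{-j}$. For small $c_1$, at least half of that area has $|V|\ge0.9$. This forces $4^j\|V-\tilde V\|_2^2\ge c$, which is impossible for large $C_1$. Hence the winding number of $\tilde V(y,\cdot)$ does not depend on $y$.

Define

$$\varepsilon(y)=\sum_kk(k-1)|\tilde V_k|^2+\int\big||\tilde V|^2-1\big|\,\frac{d\varphi}{2\pi}.$$

The choice of $m$ ensures $|I|^{1/2}\|V-\tilde V\|_2\le C$, so $\int_I\varepsilon\,dy\le C(\mathcal E+1)$.

Suppose $\varepsilon(y)$ is below a small absolute constant. The modes $k\ne0,1$ then sum to $O(\sqrt\varepsilon)$ uniformly in $\varphi$. The zeroth and first Fourier coefficients of $|\tilde V|^2$ give

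$$|\tilde V_0|^2+|\tilde V_1|^2=1+O(\varepsilon),\qquad |\tilde V_0\tilde V_1|=O(\sqrt\varepsilon).$$

Thus one $k\in\{0,1\}$ has $|\tilde V_k|^2\ge1-C\varepsilon$, and the other mode is $O(\sqrt\varepsilon)$. This $k$ is the winding number, so it is the same for all such $y$. At the remaining $y$, the inequality $1-|\tilde V_k|^2\le C\varepsilon$ is trivial. Integrating over $y$ and replacing $\tilde V$ by $V$ proves (21). ∎

We apply the lemma along a random path in $(\sigma,y)$. Choose $\sigma,\sigma'$ independently and uniformly on $\partial A$. Choose $y_1$ uniformly in $[y_{\max}-1,y_{\max}]$, where $y_{\max}=\ln cL_A$. The path rises at $\sigma$ from the inner edge of the tube to height $y_1$, follows a shortest geodesic to $\sigma'$, and descends at $\sigma'$. We parametrize the geodesic by arclength divided by $e^{y_1}$. Let $V$ be the restriction of $v$ to the circles over this path, and put

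$$\mathcal P=\int r^{1/2}\,\mathbf 1\{|V|<0.9\}.$$

On a compact connected manifold, the integral of $f\ge0$ along a shortest geodesic between two uniform points has mean at most a constant times the mean of $f$ [18]. Therefore (20), and (15) with $R=1$, give

$$\mathbb E\,\mathcal E\le\frac C\beta\ln L_A,\qquad \mathbb E\,\mathcal P\le C\ln L_A,$$

where $\mathbb E$ averages over both the path and $\langle\cdot\rangle_\pi$.

Take the smallest integer $m\ge C_1(\mathcal E+\ln|I|+1)$, and delete the parts of the two legs below

$$y_*=3m+2\ln(1+\mathcal P/c_1).$$

On the rest of the path, $\{|V|<0.9\}$ has area at most $e^{-y_*/2}\mathcal P\le c_14^{-m}$, so the lemma applies. Define

$$\xi_k(\sigma)=1-\frac1{\ln L_A}\int|v_k(\sigma,y)|^2\,dy\ \in[0,1].$$

Then

$$\xi_0(\sigma)\,\xi_1(\sigma')\le\min_{k\in\{0,1\}}\big[\xi_k(\sigma)+\xi_k(\sigma')\big]\le C\,\frac{\mathcal E+y_*+\ln\ln L_A}{\ln L_A}.\tag{23}$$

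If $y_*>y_{\max}-2$, the last inequality holds trivially.

By Jensen's inequality, the right side has mean at most $C/\beta+o(1)$. The average of $\xi_k$ over $\sigma$ is $\bar\xi_k=1-[\![\,|v_k|^2]\!]$, so $\langle\bar\xi_0\bar\xi_1\rangle_\pi\le C/\beta$. Since $\bar\xi_0+\bar\xi_1\ge1$, it follows that $\langle\min_k\bar\xi_k\rangle_\pi\le2C/\beta$. By Markov's inequality, there is a constant $C_2$ such that at least one of the two events

$$\Omega_k=\big\{[\![\,|v_k|^2]\!]\ge1-C_2/\beta\big\},\qquad k=0,1,\tag{24}$$

has probability at least $1/4$ at $\alpha=\pi$.

***The cusp at finite $L_A$.–*** Suppose this event is $\Omega_0$. We keep the event fixed and continue $\alpha$ up to $2\pi$. The function

$$G_\Omega(\alpha)=\ln\frac{Z[\alpha a;\Omega_0]}{Z[0]}+\kappa\alpha^2$$

is convex. It satisfies $G_\Omega\le G$ and $G_\Omega(\pi)\ge G(\pi)-\ln4\ge-\ln4$.

At $\alpha=2\pi$ the twist is a pure gauge, so $\mathcal F=0$. The event $\Omega_0$ then describes a full vortex along $\partial A$. By (13) and (14), its probability is at most $e^{-\pi\beta W+CW}$. Since $4\pi^2\kappa=\pi\beta W+o(W)$, the terms of order $\beta W$ cancel and $G_\Omega(2\pi)\le CW$.

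If the likely event is $\Omega_1$, define $G_\Omega$ with $Z[(2\pi-\alpha)a;\Omega_1]$ instead. All these properties still hold, because $\mathcal F(2\pi-\alpha)=\mathcal F(\alpha)$.

For $\alpha<\pi$, convexity gives

$$\frac{G_\Omega(\pi)-G_\Omega(\alpha)}{\pi-\alpha}\le\frac{G_\Omega(2\pi)-G_\Omega(\pi)}\pi\le CW,$$

and hence

$$G(\pi)-G(\alpha)\le\ln4+CW(\pi-\alpha).\tag{25}$$

This inequality involves only $\mathcal F$, so it passes to the quantum ground state. Since $G$ is convex, $G'(\alpha)\le CW+\ln4/(\pi-\alpha)$. This is the lower bound in (4).

We assumed that $\beta$ exceeds a constant. For smaller $\beta$, the bound follows from $G'(\alpha)\le G'(\pi)=2\pi\kappa\le CW$. This completes the proof of (i).

At large $\beta$, Eq. (4) shows that the slope is of order $\kappa$ as soon as $\pi-\alpha\ge C/\kappa$. The rounding window cannot be narrower. To see this, let $\mathcal J=\sum_e\beta_ea_e\sin(\nabla_e\theta-\alpha a_e)$. Taylor's inequality for the cosine gives, for $|\alpha|\le\pi$,

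$$\langle e^{\pm\mathcal J}\rangle_\alpha\le e^{\kappa}\,\frac{Z[(\alpha\pm1)a]}{Z[\alpha a]}\le e^{C\kappa}.$$

Thus $|\mathcal F''|\le2\kappa+\langle\mathcal J^2\rangle_\alpha\le C\kappa^2$. Since $\mathcal F'(\pi)=0$, we get $|\mathcal F'(\alpha)|\le C\kappa^2(\pi-\alpha)$. The window therefore has width of order $1/(\beta|\partial A|\ln L_A)$, which confirms the estimate of Ref. [6].

***Mott phase.–*** Apply Cauchy–Schwarz to (18) with $f=f'=1$ and $b,b'=(\alpha\pm\gamma)a/2$. The result is

$$\mathcal F(\alpha+\gamma)+\mathcal F(\alpha-\gamma)\le2\mathcal F(\alpha)+2\mathcal F(\gamma),\tag{26}$$

the rotor analogue of an inequality for lattice Gaussians [19]. Letting $\gamma\to0$ gives $\mathcal F''(\alpha)\le\mathcal F''(0)=\langle\hat N_A^2\rangle$. Because $\mathcal F'(0)=\mathcal F'(\pi)=0$, it follows that $|\mathcal F'|\le\pi\langle\hat N_A^2\rangle$. Since $\langle\hat N_A\rangle=0$, the $f$-sum rule gives

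$$E_g\langle\hat N_A^2\rangle\le\tfrac12\big\langle[\hat N_A,[\hat H,\hat N_A]]\big\rangle\le\tfrac12Jn_\partial .$$

This proves (iii), with no smallness condition on $J/U$.

For more general insulators, a gap does not exclude a cusp. An example follows by placing the Ising chain of Ref. [5] along $\partial A$. Take bosons at unit filling on the square lattice, divided into vertical two-leg ladders. Label the rung states $|1,1\rangle$ and $|0,2\rangle$ by $s=\pm1$. Put each ladder in the state $\sum_s\sqrt{P(s)}\,|s\rangle$, where $P$ is the zero-field Ising chain whose neighbors agree with probability $\nu\in(0,\frac12)$.

This is the unique ground state of a local, number-conserving Hamiltonian, namely the symmetrized Glauber generator plus a penalty for all other rung states. The Glauber gap is $2\nu^2/[\nu^2+(1-\nu)^2]$ [20]. It stays open up to $\nu=\frac12$, where the state is a product over rungs. The insulator is therefore trivial.

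Let $A$ be a rectangle of height $L_A$ whose vertical sides bisect two ladders. Only these ladders contribute, and $\mathcal Z_A=|\langle e^{i\alpha\sum s/2}\rangle|^2$, with the sum over $L_A$ consecutive rungs. The transfer matrix has eigenvalues

$$\lambda_\pm=\nu\cos\tfrac\alpha2\pm\sqrt{(1-\nu)^2-\nu^2\sin^2\tfrac\alpha2}.$$

For $|\alpha|<\pi$, the eigenvalue $\lambda_+$ dominates and has nonzero weight, so $\mathcal F/L_A\to-2\ln\lambda_+$. The slope of $\mathcal F$ therefore jumps at $\pi$ by $2\nu L_A/\sqrt{1-2\nu}$ to leading order. In this insulator the unnormalized jump of Ref. [6] diverges, while $\bar\Delta=0$.

***Discussions.–*** We have proved that the FCS of the quantum rotor superfluid has a cusp in every dimension $D\ge2$ at large $J/U$. Its strength is determined up to a relative error $O(\sqrt{U/J})$, and its rounding width up to a constant factor. The logarithmic law holds in the entire ordered phase, and $\bar\Delta$ vanishes wherever the model is gapped. The ladder example shows that a measurement must resolve the factor $\ln L_A$ before a cusp can be read as evidence of superfluidity.

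Several questions remain open. We have not evaluated the constant in (4), and we have not proved $\bar\Delta>0$ all the way down to $\beta_c$. We expect the exact coefficient in (5) to be set by the renormalized stiffness and sound velocity. The proof also relies on reflection positivity and on positive twisted weights, so the Bose–Hubbard model at finite filling is not covered. Regions with corners and the case $D=1$ require separate arguments.
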